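\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\Par{\mathrm{Par}}
\newcommand\Kf{\mathbf{K4}}
\newcommand\two{\mathbf2}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\up{\mathord\uparrow}
\newcommand\Up{\mathord\Uparrow}
\newcommand\irr{{\bullet}}
\newcommand\rfl{{\circ}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\sat{Sat}
\DeclareMathOperator\rcl{rcl}

\title{Rules with parameters in modal logic:\\ a short proof of the basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Je\v r\'abek's theorem on admissible rules with
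parameters in $\Par$-extensible transitive modal logics: a rule is admissible
iff it follows from the extension rules, iff it is valid in all extensible
frames, and countable locally finite Kripke frames are enough.

We replace both long parts of the original proof. Projective unifiers are
obtained by one induction that makes no distinction between reflexive and
irreflexive points, and the number of iterations it needs is independent of
the number of parameters. Completeness of the extension rules is obtained by
applying them to one suitable definable set, with no use of descriptive
frames.
\end{abstract}

\section{Introduction}

A rule is admissible in a logic if each substitution that turns its premises
into theorems also turns one of its conclusions into a theorem. For the common
transitive modal logics, Rybakov~\cite{ryb} showed that admissibility is
decidable. Ghilardi~\cite{ghil} approached the problem through unification,
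identifying projective formulas by an extension property of their finite
models. Following Iemhoff's treatment of intuitionistic logic~\cite{iem},
Je\v r\'abek~\cite{adm,indep} used this to find explicit bases of admissible
rules. Parts of the theory were later reproved by means of canonical
rules~\cite{can}, stable canonical rules~\cite{bggj}, and proof
theory~\cite{iem-syn}, and Ghilardi's argument was re-examined by van der
Giessen~\cite{vdg}.

These alternative treatments concern rules without parameters, that is, without
atoms which substitutions must leave unchanged. Bases for rules with
parameters were found by Je\v r\'abek~\cite{par}. His main theorem
\cite[Thm.~5.18]{par} applies to the $\Par$-extensible logics, which include
$\Kf$, $\mathbf{S4}$, $\mathbf{GL}$, $\mathbf{S4Grz}$, $\mathbf{S4.3}$, and the
logics of bounded branching $\mathbf{K4BB}_k$. It says that their admissible
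rules are axiomatized by certain extension rules, and are the rules valid in
frames with enough tight predecessors. The complexity results of~\cite{parii}
rely on this theorem. We know of no proof of it other than the original one.

That proof has two long components. One is the parametric form of Ghilardi's
theorem \cite[\S3]{par}. It follows a two-part lexicographic rank through a
sequence of substitutions, with separate arguments for reflexive and
irreflexive clusters and a third one that interleaves them. The other shows
that a descriptive frame validating the reflexive extension rules has tight
predecessors \cite[5.9--5.11]{par}. It derives many-variable versions of the
rules with the help of an intricate formula, and then uses compactness.

Our aim is to prove the full theorem without either argument. For
projectivity, we let the substitutions run until the model stops changing, and
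read a fixed rank off the final model. Each value of the rank then costs two
rounds of substitutions. For completeness, we only look for points that imitate
a tight predecessor on finitely many formulas. A single substitution in the
rules supplies them, once a definable set has been thinned out by a greedy
procedure.

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:proj} characterizes
projective formulas, with a better bound than in~\cite{par}.
Section~\ref{sec:clx} recalls the logics and frames in question, and
Section~\ref{sec:ext} treats the extension rules and proves the main result,
Theorem~\ref{thm:main}. The definitions and the routine steps follow~\cite{par},
as we indicate along the way, but only textbook facts are used without proof.

\section{Preliminaries and notation}\label{sec:prel}

For background on modal logic, see~\cite{cz}. Formulas are built by
$\to,\bot,\Box$ from countably infinitely many \emph{variables} and an at most
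countable, possibly empty, set $\Par$ of \emph{parameters}. Substitutions act
on variables only. We write $\boxdot\varphi$ for $\varphi\land\Box\varphi$.
Throughout, $L$ is a normal extension of~$\Kf$ (its axiom schemata apply to all
formulas), and $\vdash_L$ is its global consequence relation. Thus
$\varphi\vdash_L\psi$ iff $\vdash_L\boxdot\varphi\to\psi$.

All frames $\p{W,<}$ are transitive, and they may be empty. We say that $u$
\emph{sees}~$v$ if $u<v$, and that $v$ is \emph{strictly above}~$u$ if moreover
$v\nless u$. The reflexive closure of $<$ is~$\le$, and
\[u\up=\{v:u<v\},\qquad X\Up=\{v:\exists u\in X\ u\le v\}.\]
A point of~$X$ is \emph{maximal} in~$X$ if no point of~$X$ is strictly above
it. \emph{Clusters} are the classes of the equivalence $u\le v\le u$. If
$F=\{u\}\Up$, the frame $F$ is \emph{rooted}, and the cluster of~$u$ is denoted
$\rcl(F)$. A frame is \emph{locally finite} if each $u\up$ is finite.

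An \emph{$L$-frame} is a Kripke or general frame validating~$L$, and a
\emph{finite $L$-model} is a model on a finite Kripke $L$-frame. The logic has
the \emph{finite model property (fmp)} if such models refute all its
non-theorems. Generated subframes, disjoint unions, and p-morphic images of
Kripke $L$-frames are $L$-frames. In particular, we may \emph{shrink} the root
cluster of an $L$-frame to any nonempty subset: a map that sends the deleted
points into this subset, and fixes all other points, is a p-morphism.

We write $W\vDash\varphi$ if $\varphi$ holds at all points of a model~$W$. A
subset of~$W$ is \emph{definable} if it is the truth set of a formula. For a
substitution~$\sigma$, the model $\sigma(W)$ has the same frame as~$W$, and
$\sigma(W),u\vDash\varphi$ iff $W,u\vDash\sigma(\varphi)$. Hence
$(\sigma\circ\tau)(W)=\tau(\sigma(W))$.

Let $\Sigma$ be a finite set of formulas, and $\two=\{0,1\}$. The assignment
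$\sat_\Sigma(u)\in\two^\Sigma$ records which members of~$\Sigma$ hold at~$u$.
For $e\in\two^\Sigma$, let $\Sigma^e$ be the conjunction of the
$\varphi\in\Sigma$ with $e(\varphi)=1$ and the negations of the others. We
write $u\equiv_\Sigma v$ for $\sat_\Sigma(u)=\sat_\Sigma(v)$, also when $u$
and~$v$ lie in different models.

\subsection{Parametric consequence relations}

A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. A
substitution $\sigma$ \emph{unifies}~$\varphi$ if $\vdash_L\sigma(\varphi)$.
The rule is \emph{$L$-admissible} if each substitution that unifies all members
of~$\Gamma$ unifies a member of~$\Delta$. For a set of rules~$\mathcal R$, let
$L+\mathcal R$ be the least set of rules that contains $\mathcal R$ and all
$\Gamma/\varphi$ with $\Gamma\vdash_L\varphi$, and is closed under
substitution, weakening on both sides, and \emph{cut}: from
$\Gamma/\Delta,\varphi$ and $\Gamma,\varphi/\Delta$ infer $\Gamma/\Delta$. If
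$L+\mathcal R$ is the set of $L$-admissible rules, $\mathcal R$ is their
\emph{basis}.

A model $W$ \emph{satisfies} $\Gamma/\Delta$ unless $W\vDash\gamma$ for all
$\gamma\in\Gamma$ and $W\nvDash\delta$ for all $\delta\in\Delta$. A
\emph{parametric frame} is a Kripke or general frame with a fixed admissible
valuation of the parameters. A rule is \emph{valid} in it if it is satisfied
under all admissible valuations of the variables. A parametric $L$-frame that
validates~$\mathcal R$ validates $L+\mathcal R$; for closure under
substitution, pass from $W$ to~$\sigma(W)$. In the other direction, we need
only the usual canonical model argument.

\begin{Lem}\label{lem:can}
If $\Gamma/\Delta$ is not in $L+\mathcal R$, some model satisfies all rules of
$L+\mathcal R$, but not $\Gamma/\Delta$.
\end{Lem}
\begin{proof}
Run through all formulas, adding each to the premises or to the conclusions so
that the rule stays outside $L+\mathcal R$. This is possible by cut. In the
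limit we get $\Gamma'\supseteq\Gamma$ and $\Delta'\supseteq\Delta$ such that no
rule of $L+\mathcal R$ has all premises in~$\Gamma'$ and all conclusions
in~$\Delta'$. Therefore $\Delta'$ is the complement of~$\Gamma'$, and $\Gamma'$
is closed under~$\vdash_L$, in particular under necessitation. The maximal
consistent sets including~$\Gamma'$ thus form a generated submodel $W$ of the
canonical model of~$\Kf$. By the truth lemma and Lindenbaum's lemma,
$W\vDash\varphi$ iff $\varphi\in\Gamma'$, so $W$ is as required.
\end{proof}

\section{Projective formulas}\label{sec:proj}

In this section, $\varphi$ is a formula whose parameters and variables belong
to finite sets $P$ and~$V$, respectively, and $B$ is the set of all $\psi$ such
that $\Box\psi$ is a subformula of~$\varphi$. The following notions are due to
Ghilardi~\cite{ghil}, and to Je\v r\'abek~\cite[Def.~3.1]{par} in the presence
of parameters.

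\begin{Def}
The formula $\varphi$ is \emph{projective} if it has a unifier $\sigma$ such
that
\begin{equation}\label{eq:proj}
\varphi\vdash_L\sigma(\chi)\leftrightarrow\chi
\end{equation}
for all variables~$\chi$, and hence for all formulas~$\chi$. It has the
\emph{model extension property} if in each finite rooted $L$-model $F$ where
$\varphi$ holds outside $\rcl(F)$, we can make $\varphi$ true everywhere by
changing the values of variables in $\rcl(F)$.

For $D\colon\two^P\to\two^V$, the \emph{L\"owenheim substitution} $\theta_D$
fixes the variables outside~$V$, and for $x\in V$,
\[\theta_D(x)=(\boxdot\varphi\land x)\lor
  \Bigl(\neg{\boxdot\varphi}\land\bigvee_{e:\,D(e)(x)=1}P^e\Bigr).\]
Let $\theta$ be the composition of all the~$\theta_D$ in any fixed order.
\end{Def}

\begin{Thm}\label{thm:proj}
If $L$ has the fmp, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is projective.
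\item $\varphi$ has the model extension property.
\item $\theta^{2(|B|+1)}$ unifies~$\varphi$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Higher powers of a unifier are unifiers, so this includes
\cite[Thm.~3.2]{par}, where the exponent is $(2^{|P|}+1)(|B|+1)$. The Claim
below is \cite[L.~3.4]{par}. The device of reading $D$ off a later model and
comparing the two models by induction on subformulas is taken from
\cite[L.~3.7]{par}, where the values come from a reflexive maximal cluster. The
difference is that we rank points by the final model, and take the values from
the \emph{non}maximal points of a given rank.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
(iii)${}\to{}$(i): Each $\theta_D$ satisfies~\eqref{eq:proj}, and composition
preserves this property.

(i)${}\to{}$(ii): Let $\sigma$ witness projectivity, and let $\varphi$ hold
outside $\rcl(F)$. Then $\sigma(F)\vDash\varphi$, and by~\eqref{eq:proj},
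$\sigma(F)$ agrees with~$F$ outside $\rcl(F)$.

(ii)${}\to{}$(iii): By the fmp, it is enough to show
$\theta^{2(|B|+1)}(F)\vDash\varphi$ for each finite $L$-model~$F$. Apply
$\theta$ to~$F$ over and over. Each application is a \emph{round}, consisting
of one \emph{step} $\theta_D$ for every~$D$. The assignments $e_u=\sat_P(u)$
never change. Call $u$ \emph{settled} if it satisfies $\boxdot\varphi$ in the
current model. The step $\theta_D$ leaves settled points alone, and gives each
unsettled~$u$ the values $D(e_u)$. Settled points see only settled points,
hence no formula ever changes its truth value at a point that is settled.

\begin{Cl}
If all points strictly above a cluster $C$ are settled when a round begins,
then the points of~$C$ are settled when it ends.
\end{Cl}

To see this, take the submodel $C\Up$, shrink $C$ to one point for each value
of~$e_u$, and apply~(ii). The new values of the variables in~$V$ have the form
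$D(e_u)$ for some~$D$. Pulling them back along the p-morphism that
preserves~$e_u$, we find that $\varphi$ holds throughout $C\Up$ if each $u\in C$
is given the values $D(e_u)$. When the step $\theta_D$ comes, either all points
of~$C$ are settled already, or none is and they receive just these values. This
proves the Claim.

As $F$ is finite, the process therefore stabilizes at a model
$F^\infty\vDash\varphi$. Put
\[R(u)=\{\psi\in B:F^\infty,u\nvDash\boxdot\psi\}.\]
We show by induction on~$k$ that \emph{after $2k$ rounds, every $u$ with
$|R(u)|<k$ is settled.} The case $k=0$ is vacuous, and the case $k=|B|+1$ is
our goal.

Assume the statement for~$k$. Fix $R\subseteq B$ of size~$k$, and let
$X=\{u:R(u)=R\}$. Since $u<v$ implies $R(v)\subseteq R(u)$, all points of
$X\Up\smallsetminus X$ are settled after $2k$ rounds. By the Claim, the maximal
points of~$X$ are settled after $2k+1$ rounds. Let $Y$ be the set of nonmaximal
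points of~$X$. Each of them sees a maximal one, so from then on, and in
particular in~$F^\infty$, we have
\begin{equation}\label{eq:false}
u\nvDash\Box\psi\qquad(u\in Y,\ \psi\in R).
\end{equation}

Choose one representative in~$Y$ for each value that $e_u$ takes on~$Y$, and
let $\hat u$ denote the representative with $e_{\hat u}=e_u$. Take $D$ such
that for $u\in Y$, $D(e_u)$ is the valuation of~$V$ at $\hat u$ in~$F^\infty$.
Consider the step $\theta_D$ of round $2k+2$. Let $Y'$ be the set of points
of~$Y$ that are unsettled just before this step, and $G$ the model just after
it. The points of $X\Up\smallsetminus Y'$ are settled before the step, so they
satisfy the same formulas in $G$ as in~$F^\infty$. We prove
\begin{equation}\label{eq:copy}
G,u\vDash\chi\quad\text{iff}\quad F^\infty,\hat u\vDash\chi\qquad(u\in Y')
\end{equation}
by induction on subformulas $\chi$ of~$\varphi$. For atoms this holds by the
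choice of $\hat u$ and~$D$, and the Boolean cases are immediate. Let
$\chi=\Box\psi$. If $\psi\in R$, both sides are false by~\eqref{eq:false}. If
$\psi\notin R$, then in~$F^\infty$ the formula $\psi$ holds throughout~$X\Up$.
It does so in~$G$ too: on~$Y'$ by the induction hypothesis, and at the other
points because they are settled. Thus both sides are true.

Taking $\chi=\varphi$ in~\eqref{eq:copy}, we see that $\varphi$ holds in~$G$
throughout~$X\Up$. Hence all points of~$X$ are settled after $2k+2$ rounds.
\end{proof}

\section{Extensible logics and frames}\label{sec:clx}

We recall the classes of logics and frames that occur in the main theorem
\cite[Defs.~4.1, 5.1]{par}.

\begin{Def}\label{def:clx}
A finite rooted frame has \emph{type $\p{C,n}$} if its root cluster is
isomorphic to~$C$ and has exactly $n$ immediate successor clusters. Here $C$ is
taken up to isomorphism. Put
\[T_L=\bigl\{\p{C,n}:\text{some $L$-frame has type $\p{C,n}$, and }
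  |C|\le2^{|\Par|}\bigr\}.\]
The logic $L$ is \emph{$\Par$-extensible} if it has the fmp, and a frame $F$
with type in~$T_L$ is an $L$-frame whenever $F\smallsetminus\rcl(F)$ is one.
The latter requirement is waived if $\Par=\varnothing$, $n=1$, and
$F\smallsetminus\rcl(F)$ has a reflexive root.
\end{Def}

\begin{Def}
By a \emph{triple} we mean $t=\p{*,n,E}$, where $*$ is $\irr$ (irreflexive) or
$\rfl$ (reflexive), $n\in\omega$, and $\varnothing\ne E\subseteq\two^P$ for a
finite $P\subseteq\Par$, with $|E|=1$ if $*=\irr$. It \emph{falls under}
$\p{C,n}$ if $*$ is the reflexivity of~$C$ and $|E|\le|C|$.

Let $W$ be a parametric frame. A \emph{tight $\p{*,E}$-predecessor} of
$X\subseteq W$ is a family of points $u_e\in W$, $e\in E$, such that
\[u_e\vDash P^e,\qquad
u_e\up=\begin{cases}X\Up&\text{if }*=\irr,\\
X\Up\cup\{u_f:f\in E\}&\text{if }*=\rfl.\end{cases}\]
(The $u_e$ may belong to~$X\Up$.) The frame is \emph{$t$-extensible} if
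$\{w_i:i<n\}$ has such a predecessor for all $w_0,\dots,w_{n-1}\in W$, distinct
or not. It is \emph{$\p{C,n}$-extensible} if it is $t$-extensible for all $t$
falling under $\p{C,n}$, and \emph{$T_L$-extensible} if this holds for all
$\p{C,n}\in T_L$.
\end{Def}

Call $t$ an \emph{$L$-triple} if it falls under the type $\p{C,n}$ of some
finite rooted $L$-frame. By shrinking the root cluster we can arrange that
$|C|=|E|\le2^{|\Par|}$. Thus the $L$-triples are exactly the triples that fall
under members of~$T_L$.

Extensible frames are obtained by the familiar construction of adding missing
predecessors (cf.\ \cite[Thm.~5.17]{par} and \cite[\S2]{parii}).

\begin{Lem}\label{lem:frame}
If $L$ is $\Par$-extensible, each finite parametric Kripke $L$-frame $F_0$ is a
generated subframe of a countable, locally finite, $T_L$-extensible parametric
Kripke $L$-frame.
\end{Lem}
\begin{proof}
Given a countable locally finite $L$-frame~$F_k$, form $F_{k+1}$ as follows.
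For each $L$-triple $\p{*,n,E}$, and each $X=\{w_i:i<n\}\subseteq F_k$ with no
tight $\p{*,E}$-predecessor in~$F_k$, add one as a new cluster $C$ of
reflexivity~$*$ and size~$|E|$. Parameters outside~$P$ are made false in~$C$.

The frame $C\cup X\Up$ is a p-morphic image of the frame obtained by putting
$C$ below the disjoint union of the $\{w_i\}\Up$, $i<n$. The latter has type
$\p{C,n}\in T_L$, so both are $L$-frames. The waiver in
Definition~\ref{def:clx} does not apply: if $\Par=\varnothing$, $n=1$, and
$w_0$ is reflexive, then $w_0$ is already a tight predecessor of~$X$ of either
kind. Hence $F_{k+1}$ is a countable locally finite $L$-frame with $F_k$ as a
generated subframe, and $\bigcup_kF_k$ is as required.
\end{proof}

\section{Extension rules}\label{sec:ext}

We use the rules of \cite[Def.~5.2]{par}, written in a common format.

\begin{Def}
For a triple $t=\p{*,n,E}$, let $\eta_t(y)$ be $\Box y$ if $*=\irr$, and
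\[\boxdot\Bigl(y\to\bigvee_{f\in E}\Box(P^f\to y)\Bigr)\land
  \bigwedge_{f\in E}\boxdot\bigl(\Box(P^f\to\Box y)\to y\bigr)\]
if $*=\rfl$. The set $\Ext_t$ consists of the \emph{extension rules}
\[P^e\land\eta_t(y)\to\bigvee_{i<n}\Box x_i\Bigm/\{\boxdot y\to x_i:i<n\},\]
one for each $e\in E$. Let $\Ext^\Par_{C,n}$ be the union of the sets $\Ext_t$
with $t$ falling under $\p{C,n}$, and put
\[\Ext_L=\bigcup\bigl\{\Ext^\Par_{C,n}:\p{C,n}\in T_L\bigr\}
        =\bigcup\{\Ext_t:t\text{ is an $L$-triple}\}.\]
\end{Def}

The reflexive formula is easier to read in contrapositive form. If $Z$ is the
set of points where $y$ is \emph{false}, then $u\vDash\eta_t(y)$ iff each
$v\ge u$ has these two properties:
\begin{itemize}
\item[(a)] If for every $f\in E$, $v$ sees a point of~$Z$ that satisfies~$P^f$,
then $v\in Z$.
\item[(b)] If $v\in Z$, then for every $f\in E$, $v$ sees a point that
satisfies~$P^f$ and sees a point of~$Z$.
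\end{itemize}
Soundness is a direct check, as in \cite[Thms.~5.4, 5.5]{par}.

\begin{Lem}\label{lem:sound}
The rules $\Ext_t$ are valid in every $t$-extensible parametric frame.
\end{Lem}
\begin{proof}
Suppose that $w_i\vDash\boxdot y\land\neg x_i$ for $i<n$, and let
$\{u_e:e\in E\}$ be a tight predecessor of $X=\{w_i:i<n\}$. Then
$u_e\vDash P^e\land\bigwedge_i\neg\Box x_i$, so it remains to check
$u_e\vDash\eta_t(y)$. As $y$ holds on~$X\Up$, this is clear if $*=\irr$. Let
$*=\rfl$ and $v\ge u_e$. If $v\in X\Up$, then (a) and~(b) are vacuous.
Otherwise $v=u_g$ for some $g\in E$. Then (a) holds because a point of~$Z$ that
is seen by~$v$ and satisfies~$P^g$ can only be $v$ itself, and (b) holds
because $v<u_f<v$ for all $f\in E$.
\end{proof}

For completeness, we have to choose a good set~$Z$. In a finite Kripke frame we
could assemble it from maximal points, in the manner of Fine~\cite{fine}. The
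next observation is a definable substitute for such a selection. It does the
work of \cite[L.~5.9]{par}.

\begin{Lem}\label{lem:thin}
Let $\Sigma$ be a finite set of formulas. Every definable subset $A$ of a model
has a definable subset $A'$ such that
\begin{enumerate}
\item for each $v\in A$, there is $v'\in A'$ with $v\le v'$;
\item if $v,v'\in A'$ and $v<v'$, then $v\equiv_\Sigma v'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Start with~$A$. For each $s\in\two^\Sigma$ in turn, delete from the current set
all points that refute~$\Sigma^s$ but see a point of the current set
satisfying~$\Sigma^s$. This preserves definability. It also preserves~(i),
since each deleted point sees one that is kept at this stage. If $v<v'$ survive
all stages, the stage $s=\sat_\Sigma(v')$ shows that $v\equiv_\Sigma v'$.
\end{proof}

The points provided by the next lemma are called tight pseudopredecessors in
\cite[Def.~5.21]{par}. There they are obtained from actual tight predecessors;
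we get them directly from the rules.

\begin{Lem}\label{lem:pseudo}
Let $t=\p{*,n,E}$ be a triple, $W$ a model satisfying all substitution
instances of~$\Ext_t$, and $\Sigma$ a finite set closed under subformulas. For
any $w_0,\dots,w_{n-1}\in W$, there are points $v_e\vDash P^e$, $e\in E$, such
that for all $e\in E$ and $\Box\psi\in\Sigma$,
\begin{equation}\label{eq:pseudo}
v_e\vDash\Box\psi\quad\text{iff}\quad
\text{$w_i\vDash\boxdot\psi$ for all $i<n$ and, if $*=\rfl$,
$v_f\vDash\psi$ for all $f\in E$.}
\end{equation}
\end{Lem}
\begin{proof}
Put
\[S=\{\psi:\Box\psi\in\Sigma,\ w_i\vDash\boxdot\psi\text{ for all }i<n\},\qquad
N=\Bigl\{v\in W:v\nvDash\bigwedge_{\psi\in S}\boxdot\psi\Bigr\}.\]
The set $N$ is definable, closed downwards, and contains no~$w_i$. Let
$Z\subseteq N$ be a definable set, to be specified below. In $\Ext_t$,
substitute for~$y$ a formula $\zeta$ defining $W\smallsetminus Z$, and for
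$x_i$ the formula $\neg\Sigma^{\sat_\Sigma(w_i)}$. The $i$th conclusion fails
at~$w_i$, so the premise of each rule must fail somewhere. That is, for each
$e\in E$ there is $u_e\vDash P^e\land\eta_t(\zeta)$ that sees, for every $i<n$,
a point $\equiv_\Sigma$-equivalent to~$w_i$. In particular,
\begin{equation}\label{eq:S}
u_e\vDash\Box\psi\quad\text{implies}\quad\psi\in S\qquad(\Box\psi\in\Sigma).
\end{equation}

If $*=\irr$, take $Z=N$. Then $u_e\vDash\Box\zeta$ gives the converse
of~\eqref{eq:S}, and we can put $v_e=u_e$.

Let $*=\rfl$. For each $f\in E$, apply Lemma~\ref{lem:thin} to
$\{v\in N:v\vDash P^f\}$, and call the result~$Z_f$. We take
\[Z=Z'\cup\{v\in N:v\text{ sees no point of }Z'\},\qquad
\text{where }Z'=\bigcup_{f\in E}Z_f.\]
If no $u_e$ lies in~$N$, we can again put $v_e=u_e$: both sides
of~\eqref{eq:pseudo} are true for $\psi\in S$, and false for $\psi\notin S$.
So assume $u=u_g\in N$ for some $g\in E$.

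\begin{Cl}
Every $v\in N$ with $v\ge u$ sees a point of each~$Z_f$, and belongs to~$Z'$.
\end{Cl}

Indeed, by the definition of~$Z$ there is $v'\in Z$ with $v\le v'$. By (b)
at~$v'$, for each $f\in E$ the point $v$ sees a point that satisfies~$P^f$ and
sees a point of~$Z$. Such a point is in~$N$, so $v$ sees a point of~$Z_f$ by
Lemma~\ref{lem:thin}~(i). Now (a) gives $v\in Z$. As $v$ sees a point of~$Z'$,
this means $v\in Z'$, proving the Claim.

List $E$ as $f_1,\dots,f_k$ with $f_k=g$. Repeated use of the Claim yields a
chain
\[u<v_{f_1}<\dots<v_{f_k}=v_g,\qquad v_f\in Z_f.\]
The Claim also gives $u\in Z_g$, as $u\vDash P^g$. Hence $u\equiv_\Sigma v_g$ by
Lemma~\ref{lem:thin}~(ii). Boxed formulas persist upwards, so all points of the
chain satisfy the same formulas $\Box\psi\in\Sigma$.

If they satisfy $\Box\psi$, then $\psi\in S$ by~\eqref{eq:S}, and each $v_f$
satisfies~$\psi$ because $u<v_f$. Conversely, suppose that $\psi\in S$ holds at
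each~$v_f$, and let $v_g<v$. If $v\notin N$, then $v\vDash\psi$ by the
definition of~$N$. If $v\in N$, the Claim puts $v$ in some~$Z_f$; as $v_f<v$,
we have $v\equiv_\Sigma v_f$, and again $v\vDash\psi$. Thus
$v_g\vDash\Box\psi$, which completes the proof of~\eqref{eq:pseudo}.
\end{proof}

The passage from here to a projective formula follows the proof of
\cite[Thm.~4.4]{par}.

\begin{Lem}\label{lem:types}
Let $L$ have the fmp, $W$ be a model satisfying all substitution instances
of~$\Ext_L$, and $\Sigma$ a finite set closed under subformulas. Then the
formula
\[\varphi_{W,\Sigma}=\bigvee\bigl\{\Sigma^{\sat_\Sigma(w)}:w\in W\bigr\}\]
is projective.
\end{Lem}
\begin{proof}
A point of any model satisfies $\varphi=\varphi_{W,\Sigma}$ iff it is
$\equiv_\Sigma$-equivalent to a point of~$W$. By Theorem~\ref{thm:proj}, we
only have to check the model extension property. Let $F$ be a finite rooted
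$L$-model in which $\varphi$ holds outside $C=\rcl(F)$. Pick points
$a_0,\dots,a_{n-1}$, one from each immediate successor cluster of~$C$, and
$w_i\in W$ with $w_i\equiv_\Sigma a_i$. Fix a finite $P\subseteq\Par$ including
$\Sigma\cap\Par$, put $e_c=\sat_P(c)$ and $E=\{e_c:c\in C\}$, and let $*$ be
the reflexivity of~$C$. Then $\p{*,n,E}$ falls under the type of~$F$, so it is
an $L$-triple, and Lemma~\ref{lem:pseudo} provides points $v_e\in W$.

Give each $c\in C$ the values of variables found at~$v_{e_c}$. In the resulting
model, $c\vDash\Box\psi$ iff all $a_i$ satisfy $\boxdot\psi$ and, if $*=\rfl$,
all points of~$C$ satisfy~$\psi$. Comparing this with~\eqref{eq:pseudo}, we get
$c\equiv_\Sigma v_{e_c}$ for all $c\in C$ by induction on the formulas
in~$\Sigma$. Hence $\varphi$ now holds in~$C$ as well.
\end{proof}

This brings us to the main theorem.

\begin{Thm}[{Je\v r\'abek \cite[Thm.~5.18]{par}}]\label{thm:main}
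For a $\Par$-extensible logic $L$ and a rule $\Gamma/\Delta$, the following are
equivalent.
\begin{enumerate}
\item $\Gamma/\Delta$ is $L$-admissible.
\item $\Gamma/\Delta$ belongs to $L+\Ext_L$.
\item $\Gamma/\Delta$ is valid in all $T_L$-extensible parametric general
$L$-frames.
\item $\Gamma/\Delta$ is valid in all countable, locally finite,
$T_L$-extensible parametric Kripke $L$-frames.
\end{enumerate}
Thus the rules $\Ext^\Par_{C,n}$, $\p{C,n}\in T_L$, form a basis of
$L$-admissible rules.
\end{Thm}
\begin{proof}
(i)${}\to{}$(ii): Suppose that (ii) fails, and take the model $W$ from
Lemma~\ref{lem:can} for $\mathcal R=\Ext_L$. Let $\Sigma$ be the set of
subformulas of~$\Gamma$. By Lemma~\ref{lem:types}, the formula
$\varphi=\varphi_{W,\Sigma}$ has a unifier $\sigma$ satisfying~\eqref{eq:proj}.
Each $\gamma\in\Gamma$ holds throughout~$W$, so it is a conjunct of every
disjunct of~$\varphi$, and $\sigma$ unifies it. On the other hand, if $\sigma$
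unifies a formula~$\delta$, then $\varphi\vdash_L\delta$ by~\eqref{eq:proj}.
Since $W\vDash\varphi$, we obtain $W\vDash\delta$, whence $\delta\notin\Delta$.
So (i) fails.

(ii)${}\to{}$(iii) holds by Lemma~\ref{lem:sound}, and (iv) is a special case
of~(iii).

(iv)${}\to{}$(i): Suppose that $\sigma$ unifies all members of~$\Gamma$ and no
member of~$\Delta$. Using the fmp and a disjoint union, find a finite $L$-model
that refutes each $\sigma(\delta)$, $\delta\in\Delta$. Extend its parametric
frame by Lemma~\ref{lem:frame}, and evaluate the variables arbitrarily at the
new points. The resulting model $W$ still refutes each $\sigma(\delta)$, while
$W\vDash\sigma(\gamma)$ for $\gamma\in\Gamma$, as it is based on an $L$-frame.
Thus $\sigma(W)$ is a model on the same parametric frame that does not satisfy
$\Gamma/\Delta$.
\end{proof}

The existence of projective approximations \cite[Thm.~4.4]{par} comes out as a
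by-product.

\begin{Cor}
If $L$ is $\Par$-extensible, then for each formula $\chi$ there is a finite set
$\Pi$ of projective Boolean combinations of its subformulas such that
$\chi/\Pi$ is $L$-admissible, and $\varphi\vdash_L\chi$ for all $\varphi\in\Pi$.
\end{Cor}
\begin{proof}
Let $\Sigma$ be the set of subformulas of~$\chi$, and let $\Pi$ consist of the
finitely many formulas $\varphi_{W,\Sigma}$, where $W$ satisfies $L+\Ext_L$ and
$W\vDash\chi$. They imply~$\chi$, and they are projective by
Lemma~\ref{lem:types}. Every model of $L+\Ext_L$ satisfies $\chi/\Pi$, so this
rule is admissible by Lemma~\ref{lem:can} and Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

Parameters add less to the proof of the basis theorem than the original
argument suggests. They increase the number of L\"owenheim substitutions in a
round, but the bound $2(|B|+1)$ on the number of rounds is the one that
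\cite{par} gives without parameters. The reflexive extension rules can be used
just as they are stated, with one variable~$y$, because we need to control only
finitely many formulas at a time.

Our route bypasses the correspondence between extension rules and tight
predecessors in individual descriptive or Kripke frames
\cite[Thms.~5.4, 5.5]{par}. That result is of independent interest, and we have
reproved only its easy direction. We have also left aside the other topics
of~\cite{par}, such as the structure of cluster-extensible logics and the
construction of independent bases.

\end{document}
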